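# Modules with circle action and the uniqueness of noncommutative crystalline cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a perfect field of characteristic $p$. We prove that periodic cyclic homology, as a functor on smooth associative $k$-algebras, has only one $p$-adic lift, namely periodic topological cyclic homology. No linear, multiplicative or Morita invariant structure is required of the lift. The same holds on smooth dg categories that are bounded above. We also show that $\mathrm{TP}$ is the universal multiplicative deformation of $\mathrm{HP}$, and we determine all natural operations on both. The main step embeds modules with nilpotent circle action fully faithfully into a category of functors. Along the way we compute the endomorphisms of $\mathrm{THH}$ as a functor on ring spectra.

**Contents.** 1. Introduction. 2. Natural transformations out of THH. 3. Construction of functors from modules with circle action. 4. Periodic topological cyclic homology with coefficients. 5. Lifts and deformations of periodic cyclic homology.

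## 1. Introduction

### 1.1. Overview of the results

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$, and let $\mathbb T$ be the circle group. For an associative algebra or a dg category $A$ over $k$, the role of de Rham cohomology is played by periodic cyclic homology $\mathrm{HP}(A)=\mathrm{HH}(A/k)^{t\mathbb T}$. A noncommutative crystalline cohomology should be a functorial lift of $\mathrm{HP}$ to characteristic zero.

One such lift is Hesselholt's $\mathrm{TP}(A)$ [Hes18], by which we always mean the $p$-completion of $\mathrm{THH}(A)^{t\mathbb T}$. For odd $p$, Petrov and Vologodsky built another from the Gauss–Manin connection, and used its construction to identify it with $\mathrm{TP}$ [PV19]. This leaves the question of whether being a lift of $\mathrm{HP}$ already determines the theory. We show that it does.

Recall that a dg algebra $A$ is *smooth* if it is a perfect $A\otimes_kA^{\mathrm{op}}$-module. It is *bounded above* if $\pi_iA=0$ for $i\gg0$. In this introduction, $\mathcal C$ is either of the following.

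- The category $\mathrm{Alg}^{\mathrm{sm}}_k$ of ordinary associative $k$-algebras that are smooth.
- The $\infty$-category $\mathrm{Cat}^{\mathrm{sm}}_k$ of dg categories $\mathrm{Perf}(A)$, with $A$ smooth and bounded above. It contains all smooth and proper dg categories.

We bound cardinalities by a fixed large cardinal, so that both are small.

**Theorem 1.1.1** (Theorem 5.1.1). *Let $E:\mathcal C\to\mathrm{Sp}$ be a functor to $p$-complete spectra with $E/p\simeq\mathrm{HP}$. Then $E\simeq\mathrm{TP}$. If $E$ is lax symmetric monoidal, then the space of lax symmetric monoidal equivalences $\mathrm{TP}\simeq E$ is contractible.*

**Remark 1.1.2.** The equivalence $E/p\simeq\mathrm{HP}$ is only required to be one of functors to spectra, even in the second assertion. The prime $2$ is allowed. We do use that $E$ is defined on free algebras or on path categories of quivers, so the theorem does not address functors defined only on smooth and proper categories.

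Deformations over other bases can be classified as well. Put $\Lambda=\mathrm{TP}(k)$, so that $\pi_*\Lambda=W[t^{\pm1}]$ with $|t|=-2$.

**Theorem 1.1.3** (Theorem 5.2.2). *Let $B_0$ be an Artinian local ring with residue field $k$. The space of lax symmetric monoidal deformations of $\mathrm{HP}$ along $B_0^{t\mathbb T}\to k^{t\mathbb T}$ is equivalent to the space of $\mathbb E_\infty$-maps $\Lambda\to B_0^{t\mathbb T}$ over $k^{t\mathbb T}$. Such a map corresponds to the deformation $\mathrm{TP}\otimes_\Lambda B_0^{t\mathbb T}$.*

Both results follow from the next one, which says that natural transformations between these functors are automatically $\Lambda$-linear and are determined by their value on $k$.

**Theorem 1.1.4** (Theorem 4.3.1, Corollary 4.3.3). *The functor $N\mapsto(\mathrm{TP}\otimes_\Lambda N)^\wedge_p$ from $p$-complete $\Lambda$-modules to $\mathrm{Fun}(\mathcal C,\mathrm{Sp})$ is fully faithful. In particular $\mathrm{End}(\mathrm{TP})\simeq\Lambda$, and $\pi_*\mathrm{End}(\mathrm{HP})$ is the free $k[t^{\pm1}]$-module on the identity and the Bockstein.*

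The underlying computation, Theorem 2.3.1, works over any $\mathbb E_\infty$-ring. Ramzi determined the endomorphisms of $\mathrm{THH}$ on stable $\infty$-categories and left the case of ring spectra open [Ram25, Introduction]. Over the sphere, our computation settles that case.

**Theorem 1.1.5.** *The circle action identifies $\mathbb S[\mathbb T]$ with the endomorphism spectrum of $\mathrm{THH}$, viewed as a functor on $\mathbb E_1$-rings or on connective $\mathbb E_1$-rings.*

**Outline of the proof of Theorem 1.1.1.**

1. Each term of the cyclic bar construction is left Kan extended from free objects. On these, the grading by word length shows that only multilinear words contribute to natural transformations. This computes all maps $\mathrm{THH}\to\mathrm{THH}\otimes_{\mathrm{THH}(k)}N$.
2. A $\mathrm{THH}(k)$-module $M$ with circle action gives a functor $(\mathrm{THH}\otimes_{\mathrm{THH}(k)}M)^{h\mathbb T}$. Step 1 shows that this construction is fully faithful on nilpotent modules.
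3. By the Cartier isomorphism, $\mathrm{HP}$ lies in the essential image.
4. The essential image is closed under extensions. Hence every lift of $\mathrm{HP}$ comes from a lift of the $\Lambda$-module $\Lambda/p$, and any such lift is free of rank one.

### 1.2. Motivations and related work

For smooth commutative $\mathbb F_p$-algebras, Bhatt, Lurie and Mathew proved that crystalline cohomology is the only multiplicative lift of de Rham cohomology to $\mathbb Z_p$ [BLM21, Thm. 10.1.2]. Mondal extended this to all Artinian local bases with residue field $\mathbb F_p$ [Mon22]. His proof embeds a category of small algebraic objects fully faithfully into a functor category, a technique we also use. These theorems concern $\mathbb E_\infty$-algebra valued functors on commutative rings and do not apply to associative algebras.

On the noncommutative side, the results we know of construct and compare particular theories. Besides [PV19], there is Kaledin's Hochschild–Witt complex [Kal19]. The comparison of [PV19] was refined by Devalapurkar and Raksit [DR25] and by Mao [Mao24]. We are not aware of an earlier uniqueness theorem.

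The closest predecessor of Section 2 is Ramzi's equivalence $\mathrm{End}(\mathrm{THH})\simeq\mathbb S[\mathbb T]$ on stable $\infty$-categories [Ram25, Thm. A]. Case (c) of Theorem 2.3.1 is a variant of it. The cases of algebras need a further argument, because all cyclic orders of the inputs then give operations. The combinatorics is akin to that in Wahl's computation of formal operations on Hochschild complexes [Wah16]. We also use Pirashvili's vanishing lemma [Pir88] and the notion of nilpotence of [MNN17].

## 2. Natural transformations out of THH

In this section we compute the natural transformations from $\mathrm{THH}$ to its base changes. The base is arbitrary.

**Notation 2.0.1.** Categories are $\infty$-categories, and an unadorned tensor product is taken over $\mathbb S$. We write $\mathrm{map}$ and $\mathrm{Nat}$ for spectra of maps and of natural transformations. For a spectrum $N$ and a space $X$, put $N[X]=N\otimes\Sigma^\infty_+X$ and $N^X=\mathrm{map}(\Sigma^\infty_+X,N)$.

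In Sections 2 and 3, $R$ is an $\mathbb E_\infty$-ring and $H=\mathrm{THH}(R)$. Let $\mathrm{Alg}_R$ be the category of $\mathbb E_1$-algebras over $R$, and $\mathrm{Cat}_R$ that of small idempotent complete $R$-linear stable categories. On either, $\mathrm{THH}$ is a symmetric monoidal functor to $\mathcal M:=\mathrm{Mod}_H(\mathrm{Sp}^{B\mathbb T})$. For an $H$-module $N$ without circle action, put
$$F_N(A)=\mathrm{THH}(A)\otimes_HN.$$

### 2.1. Test objects

For $j\ge0$, let $L_j\subset\mathrm{Sp}$ be the full subcategory of finite sums of copies of $\mathbb S^{-j}$. Write $\mathrm{Free}(U)=\bigoplus_{m\ge0}U^{\otimes m}$ for the free $\mathbb E_1$-ring on a spectrum $U$.

**Construction 2.1.1.** For $V=(V_0,\dots,V_n)\in L_j^{n+1}$, put
$$\tau(V)=V_0\otimes\dots\otimes V_n,\qquad A_n(V)=R\otimes\mathrm{Free}(V_0\oplus\dots\oplus V_n).$$
Let $P_n(V)\in\mathrm{Cat}_R$ be freely generated by objects $x_0,\dots,x_n$ and maps $V_i\to\mathrm{map}(x_i,x_{i+1})$, with indices modulo $n+1$. It is the category of perfect modules over the path algebra of a cyclic quiver.

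**Definition 2.1.2.** A category $\mathcal C$ is *admissible* if it is of one of the following types.

- (a) $R$ is connective, and $\mathcal C$ is a full subcategory of connective $R$-algebras containing all $A_n(V)$ with $j=0$.
- (b) $\mathcal C\subset\mathrm{Alg}_R$ is a full subcategory containing all $A_n(V)$ for all $j$.
- (c) $\mathcal C\subset\mathrm{Cat}_R$ is a full subcategory containing all $P_n(V)$ for all $j$.

It is *multiplicative* if it is also small and closed under $\otimes_R$. In type (a), we always take $j=0$ below.

We have $\mathrm{THH}=|B_\bullet|$, where $B_n(A)=A^{\otimes(n+1)}$ for an algebra, and
$$B_n(C)=\operatorname*{colim}_{(x_0,\dots,x_n)\in(C^\simeq)^{n+1}}\mathrm{map}(x_0,x_1)\otimes\dots\otimes\mathrm{map}(x_n,x_0)$$
for a category (see [NS18], [HNS24]). Define $B_{n,j}$ by replacing each tensor factor by its $(-j)$-connective cover. Then $B_n=\operatorname{colim}_jB_{n,j}$, and $B_n=B_{n,0}$ in type (a).

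**Lemma 2.1.3.** *The functor $B_{n,j}$ on $\mathcal C$ is the left Kan extension of $\tau:L_j^{n+1}\to\mathrm{Sp}$ along $A_n$ in types (a) and (b), and along $P_n$ in type (c).*

*Proof.* The category of $(-j)$-connective spectra is freely generated by $L_j$ under sifted colimits. So for any spectrum $X$, the colimit of $V$ over $(L_j)_{/X}$ is the $(-j)$-connective cover of $X$.

For an algebra $A$, the category of pairs $(V,\,A_n(V)\to A)$ is $((L_j)_{/A})^{n+1}$. For a category $C$, the category of pairs $(V,\,P_n(V)\to C)$ lies over the groupoid $(C^\simeq)^{n+1}$, with fibres $\prod_i(L_j)_{/\mathrm{map}(x_i,x_{i+1})}$. Now apply the pointwise formula for Kan extensions, using that $\otimes$ preserves colimits in each variable. ∎

Part (3) of the next lemma is Pirashvili's vanishing lemma.

**Lemma 2.1.4.** *Let $G:L_j^{n+1}\to\mathrm{Sp}$ be a functor and let $0\le i\le n$.*

1. *For every spectrum $Y$, the map $Y\to\mathrm{Nat}(\tau,Y\otimes\tau)$ is an equivalence.*
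2. *If $G$ does not depend on $V_i$, then $\mathrm{Nat}(\tau,G)=0$.*
3. *If $G(V)=V_i\otimes G'(V)$, where $G'$ vanishes for $V_i=0$, then $\mathrm{Nat}(\tau,G)=0$.*

*Proof.* Evaluation at $\mathbb S^{-j}$ is an equivalence from additive functors $L_j\to\mathrm{Sp}$ to spectra. Applying this in each variable gives (1).

If $f$ is left adjoint to $g$, then $\mathrm{Nat}(X\circ g,Y)\simeq\mathrm{Nat}(X,Y\circ f)$. For (2), let $f$ forget $V_i$ and let $g$ insert $0$ in its place. Then $\tau\circ g=0$.

For (3), suppress the other variables. We have $G(V_i)=D(V_i,V_i)$ with $D(V',V'')=V'\otimes G'(V'')$. The diagonal is left adjoint to $\oplus$, so
$$\mathrm{Nat}(\tau,G)\simeq\mathrm{Nat}(\tau\circ\mathrm{pr}_1,D)\oplus\mathrm{Nat}(\tau\circ\mathrm{pr}_2,D).$$
The inclusions of the two factors are left adjoint to the projections. Hence the right side is $\mathrm{Nat}(\tau,D(-,0))\oplus\mathrm{Nat}(\tau,D(0,-))=0$. ∎

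We also need the standard formula for $\mathrm{THH}$ of a free algebra [AF15, Prop. 5.5]. Naturally in $U$,
$$\mathrm{THH}(\mathrm{Free}(U))\simeq\mathbb S\oplus\bigoplus_{m\ge1}\big(U^{\otimes m}[\mathbb T]\big)_{hC_m}.\tag{2.1.5}$$
On the $m$-th summand, this is the $\mathbb T$-equivariant extension of $U^{\otimes m}\to\mathrm{Free}(U)\to\mathrm{THH}(\mathrm{Free}(U))$. The underlying spectrum of that summand is the cofibre of $1-\gamma$ on $U^{\otimes m}$, where $\gamma$ is the cyclic permutation.

### 2.2. Cyclic orders

Let $\mathrm{Cyc}_n$ be the set of cyclic orders on $[n]=\{0,\dots,n\}$, that is, of words using each letter once, up to rotation. We define maps $d^i:\mathrm{Cyc}_n\to\mathrm{Cyc}_{n+1}$. For $0\le i\le n$, raise the letters greater than $i$ by one, and replace the letter $i$ by the word $(i,i+1)$. For $i=n+1$, replace the letter $0$ by $(n+1,0)$.

**Lemma 2.2.1.** *For an abelian group $G$, consider the complex with $G\otimes\mathbb Z[\mathrm{Cyc}_n]$ in degree $n$ and differential $\sum(-1)^id^i$. Its cohomology is $G$ in degree $0$ and vanishes in other degrees.*

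*Proof.* Call $g\in[n]$ a *break* of $w$ if the letter following $g$ in $w$ is not $g+1$ modulo $n+1$. By inspection, the set of breaks of $d^iw$ is the image of the set of breaks of $w$ under the increasing injection $\delta^i:[n]\to[n+1]$ that omits $i$. Only the standard order has no breaks. The standard orders span a summand $G\xrightarrow{0}G\xrightarrow{1}G\xrightarrow{0}\cdots$, whose cohomology is $G$ in degree $0$.

Suppose that $w$ has $r\ge1$ breaks. Cutting the standard cyclic order after each break gives $r$ arcs, which we number by the rank of their last letter among the breaks. Then $w$ is a concatenation of these arcs in some cyclic order $c\in\mathrm{Cyc}_{r-1}$, all of whose letters are breaks. Conversely, such a $c$ and an $r$-element subset of $[n]$ determine a unique $w$. The maps $d^i$ preserve $c$. The rest of the complex is therefore a sum of complexes $G\otimes D_r$, where $D_r^n$ is free on the $r$-element subsets of $[n]$ and the differential is $\sum(-1)^i\delta^i$.

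Encode a subset by the numbers $a=(a_0,\dots,a_r)$ of omitted letters before, between and after its elements. There are $a_l+1$ consecutive values of $i$ for which $\delta^i$ raises $a_l$ by one, starting at $a_0+\dots+a_{l-1}+l$. Hence
$$d(a)=\sum_{l:\ a_l\text{ even}}(-1)^{a_0+\dots+a_{l-1}+l}\,(a_0,\dots,a_l+1,\dots,a_r).$$
Thus $D_r$ is a tensor product of $r+1$ complexes $\mathbb Z\xrightarrow{\pm1}\mathbb Z\xrightarrow{0}\mathbb Z\xrightarrow{\pm1}\cdots$. Each of them is contractible. ∎

### 2.3. The computation

There is a tautological map $N\to\mathrm{Nat}_{\mathcal C}(\mathrm{THH},F_N)$, sending $y$ to $x\mapsto x\otimes y$. Using the action of $\mathbb T$ on the source functor, it extends to a map
$$\theta:N[\mathbb T]\to\mathrm{Nat}_{\mathcal C}(\mathrm{THH},F_N),$$
which is natural in $N$.

**Theorem 2.3.1.** *For every admissible $\mathcal C$ and every $H$-module $N$, the map $\theta$ is an equivalence.*

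*Proof.* Put $Z^n=\mathrm{Nat}_{\mathcal C}(B_n,F_N)$. The target of $\theta$ is $\mathrm{Tot}\,Z^\bullet$. In Steps 1 and 2, $\mathcal C$ has type (a) or (b).

*Step 1.* A word using each letter of $[n]$ once gives a multiplication map $B_n\to B_0$. The two face maps $B_1\to B_0$ become homotopic in $\mathrm{THH}$. So the composite $B_n\to B_0\to\mathrm{THH}$ depends, up to homotopy, only on the cyclic order $w$ of the word. Restricting $\theta$ along it gives $\theta_w:N[\mathbb T]\to Z^n$. We claim that
$$(\theta_w)_w:\bigoplus_{w\in\mathrm{Cyc}_n}N[\mathbb T]\to Z^n\tag{2.3.2}$$
is an equivalence.

By Lemma 2.1.3, $Z^n$ is the limit over $j$ of $\mathrm{Nat}_{L_j^{n+1}}(\tau,F_N\circ A_n)$. It suffices to prove the claim for each term of this limit. We have
$$F_N(A_n(V))=N\otimes\mathrm{THH}(\mathrm{Free}(V_0\oplus\dots\oplus V_n)).$$
By (2.1.5), this splits as $\bigoplus_\alpha G_\alpha(V)$ according to the multidegree $\alpha\in\mathbb N^{n+1}$.

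Sort the $\alpha\ne(1,\dots,1)$ into finitely many groups, according to the least $i$ with $\alpha_i\ne1$ and to whether $\alpha_i=0$ or $\alpha_i\ge2$. Consider the sum of the $G_\alpha$ over one group. If $\alpha_i=0$, it does not depend on $V_i$. If $\alpha_i\ge2$, it is the cofibre of $1-\gamma$ on a sum of functors $N\otimes V_{i_1}\otimes\dots\otimes V_{i_m}$, in each of which $V_i$ occurs at least twice. Pulling out the first occurrence puts that sum in the form of Lemma 2.1.4(3). In both cases $\mathrm{Nat}(\tau,-)$ vanishes on the whole group.

Only $G_{(1,\dots,1)}$ remains. The group $C_{n+1}$ permutes the multilinear words freely, so
$$G_{(1,\dots,1)}=\bigoplus_{w\in\mathrm{Cyc}_n}N[\mathbb T]\otimes\tau.$$
By the description of the equivalence (2.1.5), $\theta_w$ is the canonical map $N[\mathbb T]\to\mathrm{Nat}(\tau,N[\mathbb T]\otimes\tau)$ for the summand $w$. Lemma 2.1.4(1) proves the claim.

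*Step 2.* By associativity, the $i$-th coface of $Z^\bullet$ carries $\theta_w$ to $\theta_{d^iw}$ up to homotopy. So (2.3.2) identifies the cochain complex of $\pi_qZ^\bullet$ with the complex of Lemma 2.2.1 for $G=\pi_q(N[\mathbb T])$.

The $E_2$-page of the Bousfield–Kan spectral sequence is therefore concentrated in cosimplicial degree $0$, where it equals $\pi_*Z^0$. It follows that the spectral sequence converges completely and that $\mathrm{Tot}\,Z^\bullet\to Z^0$ is an equivalence. The composite of this map with $\theta$ is (2.3.2) for $n=0$. Hence $\theta$ is an equivalence.

*Step 3.* Let $\mathcal C$ have type (c). The category $P_n(V)$ is the base change to $R$ of the corresponding category $P^{\mathbb S}_n(V)$ over the sphere. In the latter, the endomorphism ring of $x_0$ is free on $\tau(V)$. The quotient by $x_0$ is freely generated by the linear quiver $x_1\to\dots\to x_n$, so it has a full exceptional collection. Localization and additivity [BM12] give a natural cofibre sequence
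$$N\otimes\mathrm{THH}(\mathrm{Free}(\tau(V)))\to F_N(P_n(V))\to N^{\oplus n}.$$

Apply $\mathrm{Nat}(\tau,-)$ and use (2.1.5). By Lemma 2.1.4, the last term, the summand $m=0$ and the sum of all summands with $m\ge2$ contribute nothing. The summand $m=1$ contributes $N[\mathbb T]$.

The map $\tau\to B_n\circ P_n\to\mathrm{THH}\circ P_n$ is obtained by composing the arrows once around the quiver, so it is the canonical map to the summand $m=1$. Lemma 2.1.3 now shows that $N[\mathbb T]\to\mathrm{Tot}\,Z^\bullet\to Z^n$ is an equivalence for every $n$. Hence $Z^\bullet$ is constant and $\theta$ is an equivalence. ∎

Taking $R=N=\mathbb S$ in types (a) and (b) proves Theorem 1.1.5.

## 3. Construction of functors from modules with circle action

We now use Theorem 2.3.1 to embed a category of modules into $\mathrm{Fun}(\mathcal C,\mathrm{Sp})$. Throughout this section, $\mathcal C$ is multiplicative.

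### 3.1. Nilpotent modules

The forgetful functor $\mathrm{Res}:\mathcal M\to\mathrm{Mod}_H$ has a right adjoint $\mathrm{Coind}$, and $\mathrm{Coind}\,\mathrm{Res}\,X\simeq X\otimes\mathbb S^{\mathbb T}$. The underlying spectrum of $\mathrm{Coind}\,N$ is $N^{\mathbb T}$, so $\mathrm{Coind}$ preserves colimits. The projection formula
$$X\otimes_H\mathrm{Coind}\,N\simeq\mathrm{Coind}(\mathrm{Res}\,X\otimes_HN)$$
is formal for dualizable $X$. It holds for all $X$, because the dualizable object $H[\mathbb T]$ generates $\mathcal M$.

**Definition 3.1.1.** An object of $\mathcal M$ is *nilpotent* if it lies in the thick subcategory generated by the objects $\mathrm{Coind}\,N$.

**Construction 3.1.2.** For $M\in\mathcal M$, define $\Phi_M:\mathcal C\to\mathrm{Sp}$ by
$$\Phi_M(A)=(\mathrm{THH}(A)\otimes_HM)^{h\mathbb T}.$$
This is lax symmetric monoidal in the pair $(M,A)$. So $\Phi:\mathcal M\to\mathrm{Fun}(\mathcal C,\mathrm{Sp})$ is lax symmetric monoidal for Day convolution. Recall that commutative algebras for Day convolution are lax symmetric monoidal functors [Lur17, §2.2.6].

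**Example 3.1.3.** By the projection formula, $\Phi_{\mathrm{Coind}\,N}\simeq F_N$. The equivalence forgets the fixed point structure and applies the counit $\mathrm{Res}\,\mathrm{Coind}\,N\to N$.

In particular, $Q:=\mathrm{Coind}\,H=H\otimes\mathbb S^{\mathbb T}$ has $\Phi_Q\simeq\mathrm{THH}$, via evaluation at $1\in\mathbb T$. Translation on $\mathbb S^{\mathbb T}$ is an action of $\mathbb T$ on the object $Q$. It induces the usual circle action on $\mathrm{THH}$.

### 3.2. The embedding theorem

**Theorem 3.2.1.** *Let $m\ge0$, and let $M_1,\dots,M_m,M$ be nilpotent. Then the map*
$$\mathrm{map}_{\mathcal M}(M_1\otimes_H\dots\otimes_HM_m,M)\to\mathrm{Nat}_{\mathcal C^m}\Big(\bigotimes_i\Phi_{M_i}(A_i),\ \Phi_M(A_1\otimes_R\dots\otimes_RA_m)\Big)\tag{3.2.2}$$
*is an equivalence.*

*Proof.* For $m=0$, both sides are $M^{h\mathbb T}$. Let $m\geq1$. Both sides are exact in each variable, so we may assume that $M=\mathrm{Coind}\,N$ and $M_i=\mathrm{Coind}\,N_i$. By Example 3.1.3, both sides then carry colimits in $N_i$ to limits. So we may assume that every $M_i$ is $Q$.

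The map (3.2.2) is now equivariant for the translation action of $\mathbb T^m$. Its source is
$$\mathrm{map}_H(H^{\mathbb T^m},N)=N[\mathbb T^m],$$
induced from the copy of $N$ given by evaluation at $1$. By Example 3.1.3, this copy of $N$ is sent to the tautological transformations $x_1\otimes\dots\otimes x_m\mapsto x_1\otimes\dots\otimes x_m\otimes y$. Thus (3.2.2) is the $m$-variable version of $\theta$:
$$N[\mathbb T^m]\to\mathrm{Nat}_{\mathcal C^m}\Big(\bigotimes_i\mathrm{THH}(A_i),\ F_N(A_1\otimes_R\dots\otimes_RA_m)\Big).$$

Put $A'=A_2\otimes_R\dots\otimes_RA_m$. Since $\mathrm{THH}$ is symmetric monoidal, $F_N(A_1\otimes_RA')=F_{F_N(A')}(A_1)$. By Theorem 2.3.1, taking natural transformations in $A_1$ gives $F_N(A')[\mathbb T]=F_{N[\mathbb T]}(A')$, naturally in $A'$. We conclude by induction on $m$. ∎

**Corollary 3.2.3.** *The functor $\Phi$ is fully faithful on nilpotent modules, and their essential image is a thick subcategory of $\mathrm{Fun}(\mathcal C,\mathrm{Sp})$. Moreover, $\Phi$ identifies $\mathbb E_\infty$-algebras in $\mathcal M$ whose underlying module is nilpotent with lax symmetric monoidal functors whose underlying functor lies in this image.*

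*Proof.* Full faithfulness is the case $m=1$. The image is thick because $\Phi$ is exact and nilpotent modules form an idempotent complete stable category. Taken for all $m$, the theorem says that $\Phi$ is an equivalence between the corresponding full suboperads. It therefore identifies their commutative algebras. ∎

## 4. Periodic topological cyclic homology with coefficients

From now on $R=k$ is a perfect field of characteristic $p$. The aim of this section is to express $\mathrm{TP}$ through Construction 3.1.2 and to deduce Theorem 1.1.4.

### 4.1. Recollections

We use the following facts from [NS18, §II.4, §IV.4], [BMS19, §6] and [Mat20, §2]. First,
$$\pi_*H=k[\sigma],\qquad\pi_*H^{h\mathbb T}=W[u,t]/(ut-p),\qquad\pi_*\Lambda=W[t^{\pm1}],$$
where $u$ lifts the degree $2$ class $\sigma$. In particular $k\simeq H/u$ in $\mathcal M$.

Put $H'=H^{tC_p}$, with its residual circle action. Then $H'^{h\mathbb T}\simeq\Lambda$, and the cyclotomic Frobenius $\varphi:H\to H'$ identifies $H'$ with $H[u^{-1}]$. Both $H'$ and $k^{t\mathbb T}$ are equivalent to $\Lambda/p$ as $\Lambda$-modules. For every $k$-linear $A$, the natural lax symmetric monoidal maps
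$$\mathrm{TP}(A)\otimes_\Lambda H'\to\mathrm{THH}(A)^{tC_p},\qquad\mathrm{TP}(A)\otimes_\Lambda k^{t\mathbb T}\to\mathrm{HP}(A)\tag{4.1.1}$$
are equivalences.

Let $\mathcal M'=\mathrm{Mod}_{H'}(\mathrm{Sp}^{B\mathbb T})$. Let $\mathrm{Mod}^\wedge_\Lambda$ be the category of $p$-complete $\Lambda$-modules with the completed tensor product. The next lemma is a standard instance of unipotence in the sense of [MNN17].

**Lemma 4.1.2.** *The functor $N\mapsto M(N):=H'\otimes_\Lambda N$ is a symmetric monoidal equivalence $\mathrm{Mod}^\wedge_\Lambda\to\mathcal M'$, with inverse $(-)^{h\mathbb T}$. Moreover $M(N/p)\simeq M(N)\otimes\mathbb S^{\mathbb T}$.*

*Proof.* For $Y\in\mathcal M'$, the spectrum $Y^{h\mathbb T}$ is $p$-complete because $p=0$ in $\pi_0H'$. So the two functors are adjoint. The left adjoint is reduction modulo $p$ on underlying spectra, so it is conservative and compatible with completed tensor products.

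Since $H'$ is even, there is an equivariant Thom isomorphism $H'\otimes\mathbb S^{-\mathbb C}\simeq\Sigma^{-2}H'$. Dualizing $\mathbb T_+\to S^0\to S^{\mathbb C}$ then shows that $H'\otimes\mathbb S^{\mathbb T}$ lies in the thick subcategory of $\mathcal M'$ generated by the unit. Therefore
$$Y^{h\mathbb T}\otimes_\Lambda(H'\otimes\mathbb S^{\mathbb T})^{h\mathbb T}\to(Y\otimes\mathbb S^{\mathbb T})^{h\mathbb T}$$
is an equivalence. This map is the counit $Y^{h\mathbb T}\otimes_\Lambda H'\to Y$, which proves the first assertion.

Finally, $(H'\otimes\mathbb S^{\mathbb T})^{h\mathbb T}\simeq H'\simeq\Lambda/p$. Hence $M(\Lambda/p)\simeq H'\otimes\mathbb S^{\mathbb T}$, and we tensor this with $M(N)$. ∎

### 4.2. The Cartier isomorphism

For smooth and proper algebras, the following is in [Mat20, §2]. Closely related statements appear in [Kal18] and [Mao24]. We include a proof in the generality that we need.

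**Proposition 4.2.1.** *If the dg algebra $A$ is smooth and bounded above, then the Frobenius $\mathrm{THH}(A)\otimes_{H,\varphi}H'\to\mathrm{THH}(A)^{tC_p}$ is an equivalence.*

*Proof.* For an $A\otimes_kA^{\mathrm{op}}$-module $P$, put $X_m(A,P)=\mathrm{THH}(A;P^{\otimes_Am})$. The Tate diagonal gives a map $X_1(A,P)\to X_p(A,P)^{tC_p}$, natural in the pair $(A,P)$, which is the cyclotomic Frobenius when $P=A$ [KMN23, §6]. It is $\varphi$-semilinear because the Tate diagonal is lax symmetric monoidal. We obtain
$$\varphi_{A,P}:X_1(A,P)[\sigma^{-1}]\to X_p(A,P)^{tC_p}.$$

Both sides are exact in $P$. For the right side, note that a cofibre sequence $P'\to P\to P''$ induces a finite equivariant filtration on $X_p(A,P)$. Its extreme graded pieces are $X_p(A,P')$ and $X_p(A,P'')$, and the others are induced from the trivial group. Since $A$ is smooth, it therefore suffices to treat $P=A\otimes_kA$.

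For any $(A,k)$-bimodule $J$, the map $\mathrm{THH}(k;J)\to\mathrm{THH}(A;J\otimes_kA)$ is an equivalence. Indeed, both sides preserve colimits in $J$, and both equal $A$ on the free bimodule. Taking $J=A^{\otimes_km}$ shows that the map of pairs $(k,A)\to(A,A\otimes_kA)$, $a\mapsto a\otimes1$, induces equivalences on every $X_m$. So it suffices to show that $\varphi_{k,V}$ is an equivalence for every bounded above complex $V$ of $k$-vector spaces.

This holds for $V=k$ by §4.1, hence for all perfect $V$. A general $V$ is a filtered colimit of perfect complexes with a common upper bound, and the source of $\varphi_{k,V}$ commutes with this colimit.

For the target, we have $X_p(k,V)/u\simeq V^{\otimes_kp}$ with the permutation action. The canonical map $H^{h\mathbb T}\to H^{tC_p}$ sends $u$ to $pt^{-1}=0$. Hence $X_p(k,V)^{tC_p}$ is naturally a retract of $(V^{\otimes_kp})^{tC_p}$. The latter commutes with filtered colimits of complexes with a common upper bound. ∎

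### 4.3. Full faithfulness

Let $\mathcal C$ be $\mathrm{Alg}^{\mathrm{sm}}_k$ or $\mathrm{Cat}^{\mathrm{sm}}_k$. Path algebras of finite quivers with arrows in degrees $\le0$ are smooth and bounded above, and both properties are stable under $\otimes_k$. So $\mathcal C$ is multiplicative, of type (a) or (c). For $N\in\mathrm{Mod}^\wedge_\Lambda$, put
$$\Psi_N(A)=(\mathrm{TP}(A)\otimes_\Lambda N)^\wedge_p.$$

**Theorem 4.3.1.** *The functor $\Psi:\mathrm{Mod}^\wedge_\Lambda\to\mathrm{Fun}(\mathcal C,\mathrm{Sp})$ is fully faithful, and its essential image $\mathcal E$ is thick. It identifies $p$-complete $\mathbb E_\infty$-algebras over $\Lambda$ with lax symmetric monoidal functors whose underlying functor lies in $\mathcal E$.*

*Proof.* Regard $M(N)$ as an object of $\mathcal M$ through $\varphi$. Proposition 4.2.1 and (4.1.1) give
$$\mathrm{THH}(A)\otimes_HM(N)\simeq\mathrm{THH}(A)^{tC_p}\otimes_{H'}M(N)\simeq M(\Psi_N(A)).$$
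By Lemma 4.1.2, it follows that $\Phi_{M(N)}(A)\simeq\Psi_N(A)$, as lax symmetric monoidal functors of $(N,A)$.

Consider (3.2.2) for $M_i=M(N_i)$ and $M=M(N)$. Since $H'$ is a localization of $H$, its source can be computed in $\mathcal M'$, and so equals $\mathrm{map}_\Lambda(N_1\otimes_\Lambda\dots\otimes_\Lambda N_m,N)$. Both source and target are $p$-complete and exact in each variable. To prove that the map is an equivalence, we may thus replace each of $N_1,\dots,N_m,N$ by its reduction modulo $p$.

The modules $M_i$ and $M$ are then coinduced by Lemma 4.1.2, and Theorem 3.2.1 applies. The assertions follow as in Corollary 3.2.3. ∎

**Lemma 4.3.2.** *If $E:\mathcal C\to\mathrm{Sp}$ has $p$-complete values and $E/p\in\mathcal E$, then $E\in\mathcal E$.*

*Proof.* Each $E/p^n$ lies in $\mathcal E$ by thickness, and $E\simeq(\operatorname{colim}_n\Sigma^{-1}E/p^n)^\wedge_p$. The subcategory $\mathcal E$ is closed under $p$-completed colimits, because $\Psi$ is fully faithful and preserves them. ∎

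**Corollary 4.3.3.** *We have $\mathrm{End}(\mathrm{TP})\simeq\Lambda$. The module $\pi_*\mathrm{End}(\mathrm{HP})$ is free over $k[t^{\pm1}]$ on the identity and the Bockstein.*

*Proof.* We have $\mathrm{TP}=\Psi_\Lambda$ and $\mathrm{HP}\simeq\Psi_{\Lambda/p}$. The spectrum $\mathrm{End}_\Lambda(\Lambda/p)$ is the fibre of $p$ acting on $\Lambda/p$, and $\pi_*(\Lambda/p)=k[t^{\pm1}]$. ∎

## 5. Lifts and deformations of periodic cyclic homology

We can now prove the uniqueness theorems. We keep the notation of §4.3.

### 5.1. Uniqueness of lifts

**Theorem 5.1.1.** *Let $E:\mathcal C\to\mathrm{Sp}$ be a functor with $p$-complete values.*

1. *Every equivalence $\mathrm{HP}\simeq E/p$ is homotopic to the reduction of an equivalence $\mathrm{TP}\simeq E$.*
2. *Suppose that $E$ is lax symmetric monoidal and that $E/p\simeq\mathrm{HP}$ as functors to spectra. Then the space of lax symmetric monoidal transformations $\mathrm{TP}\to E$ is contractible and consists of equivalences.*

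*Proof.* (1) By Lemma 4.3.2, $E\simeq\Psi_N$ for some $p$-complete $\Lambda$-module $N$. By full faithfulness, the given equivalence comes from a $\Lambda$-linear equivalence $e:\Lambda/p\to N/p$.

For odd $i$, the group $\pi_i(N)/p$ injects into $\pi_i(N/p)=0$. Since $\pi_iN$ is derived $p$-complete, it vanishes. So $e(1)$ lifts to $\pi_0N$, which gives a map $f:\Lambda\to N$.

Maps $\Lambda/p\to N/p$ are determined up to homotopy by the image of $1$, because $\pi_1(N/p)=0$. Hence $f/p\simeq e$. By $p$-completeness $f$ is an equivalence, and $\Psi_f$ is the required lift.

(2) By Theorem 4.3.1 and part (1), $E\simeq\Psi_N$ for an $\mathbb E_\infty$-algebra $N$ over $\Lambda$ which is free of rank one as a module. The space in question is that of $\Lambda$-algebra maps $\Lambda\to N$, so it is contractible. The $W$-algebra $\pi_0N$ is free of rank one, hence generated by its unit. So $\Lambda\to N$ is an equivalence. ∎

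### 5.2. The universal deformation

**Definition 5.2.1.** A map of $\mathbb E_\infty$-rings $B\to k^{t\mathbb T}$ is a *thickening* if $B$ lies in the thick subcategory of $\mathrm{Mod}_B$ generated by the $k^{t\mathbb T}$-modules. A *deformation* of $\mathrm{HP}$ over $B$ is a lax symmetric monoidal functor $E:\mathcal C\to\mathrm{Mod}_B$, together with an equivalence $E\otimes_Bk^{t\mathbb T}\simeq\mathrm{HP}$ of lax symmetric monoidal functors to $\mathrm{Mod}_{k^{t\mathbb T}}$.

If $B_0$ is an Artinian local ring with residue field $k$, then the filtration by powers of its maximal ideal shows that $B_0^{t\mathbb T}\to k^{t\mathbb T}$ is a thickening.

**Theorem 5.2.2.** *Let $B\to k^{t\mathbb T}$ be a thickening. Then $f\mapsto\mathrm{TP}\otimes_{\Lambda,f}B$ is an equivalence from the space of $\mathbb E_\infty$-maps $\Lambda\to B$ over $k^{t\mathbb T}$ to the space of deformations of $\mathrm{HP}$ over $B$.*

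*Proof.* The $B$-modules on which some power of $p$ is null form a thick subcategory containing the $k^{t\mathbb T}$-modules. So $p$ is nilpotent in $\pi_0B$, and no completions are needed below.

Let $E$ be a deformation. For a $k^{t\mathbb T}$-module $J$, (4.1.1) gives $E\otimes_BJ\simeq\Psi_J$. Since $\mathcal E$ is thick, it follows that $E=E\otimes_BB$ lies in $\mathcal E$.

A lax symmetric monoidal functor to $\mathrm{Mod}_B$ is the same as a lax symmetric monoidal functor $E$ to spectra with an $\mathbb E_\infty$-map $B\to E(k)$. By Theorem 4.3.1, those lying in $\mathcal E$ correspond to $\mathbb E_\infty$-algebras $N$ over $\Lambda\otimes B$. Base change corresponds to $N\mapsto N\otimes_Bk^{t\mathbb T}$, and $\mathrm{HP}$ corresponds to $k^{t\mathbb T}$. A deformation is therefore such an $N$, together with an equivalence $N\otimes_Bk^{t\mathbb T}\simeq k^{t\mathbb T}$ of algebras over $\Lambda\otimes k^{t\mathbb T}$.

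The cofibre of $B\to N$ vanishes after tensoring with $k^{t\mathbb T}$, hence after tensoring with any $k^{t\mathbb T}$-module. Since $B$ is a thickening, this cofibre is zero. So $N$ is the initial $B$-algebra. The remaining data are a map $\Lambda\to B$ and a homotopy from the composite $\Lambda\to B\to k^{t\mathbb T}$ to the canonical map. ∎

### 5.3. Complements

In contrast with $\mathrm{HP}$, Hochschild homology has no lift at all.

**Proposition 5.3.1.** *There is no functor $E:\mathcal C\to D(\mathbb Z/p^2)$ such that $E\otimes_{\mathbb Z/p^2}\mathbb F_p\simeq\mathrm{HH}(-/k)$ as functors to spectra.*

*Proof.* Such an $E$ is an extension of $\mathrm{HH}(-/k)=\Phi_{\mathrm{Coind}\,k}$ by itself. So $E\simeq\Phi_M$ for some $M$, by Corollary 3.2.3. Then $\pi_*E(k)=\pi_*M^{h\mathbb T}$ is a graded module over $W[u,t]/(ut-p)$ concentrated in degree $0$. It is therefore killed by $p$. But $E(k)$ is a nonzero flat $\mathbb Z/p^2$-module, since its derived reduction is $k$. ∎

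Finally, since Section 3 allows any base, it also describes deformations of periodic cyclic homology for algebras in mixed characteristic.

**Proposition 5.3.2.** *Let $R\to k$ be a map of $\mathbb E_\infty$-rings. Let $\mathcal D\subset\mathrm{Alg}_R$ be multiplicative, and assume that $A\otimes_Rk$ is smooth and bounded above for all $A\in\mathcal D$. Let $E:\mathcal D\to\mathrm{Sp}$ be a lax symmetric monoidal functor lying in the thick subcategory generated by $A\mapsto\mathrm{HP}(A\otimes_Rk)$. Then*
$$E(A)\simeq(\mathrm{THH}(A)\otimes_{\mathrm{THH}(R)}B)^{h\mathbb T}$$
*for an essentially unique nilpotent $\mathbb E_\infty$-algebra $B$ in $\mathrm{Mod}_{\mathrm{THH}(R)}(\mathrm{Sp}^{B\mathbb T})$.*

*Proof.* By (4.1.1) and Proposition 4.2.1,
$$\mathrm{HP}(A\otimes_Rk)\simeq\mathrm{THH}(A)\otimes_{\mathrm{THH}(R)}\mathrm{THH}(k)[\sigma^{-1}].$$
This functor has the form $F_N$, so Corollary 3.2.3 applies. ∎
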